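\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\Hh}{\mathbf{H}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\adim}{adim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Ultra-short sums of polylogarithmic length}
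\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Kowalski and Untrau found the limiting distribution of sums of
  additive characters over the roots, modulo a prime~$q$, of a fixed
  integral polynomial~$g$. We prove that their theorem holds uniformly
  for the polynomials $g(X^d)$ with $d\leq(\log q)^A$, for any
  fixed~$A$ and without exceptional primes. In particular, Gaussian
  periods of growing length in this range satisfy a central limit
  theorem.
\end{abstract}

\maketitle

\section{Introduction}

Duke, Garcia and Lutz~\cite{dgl} and Garcia, Hyde and Lutz~\cite{ghl}
studied the values of Gaussian periods of fixed length modulo a large
prime. Kowalski and Untrau~\cite[Th.\,1.1\,(1)]{ku} then proved that,
for any fixed monic $g\in\Zz[X]$, the sums
$$
\sum_{x\in Z_g(\Ff_q)}e\Bigl(\frac{ax}{q}\Bigr),\qquad a\in\Ff_q,\qquad
e(z)=e^{2i\pi z},
$$
become equidistributed with respect to an explicit compactly supported
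measure~$\mu_g$ as $q\to+\infty$ among primes totally split in the
splitting field~$K_g$. Here $Z_g(K)$ is the set of zeros of~$g$ in a
field~$K$, and we write $Z_g=Z_g(\Cc)$.

We are interested in letting the number of terms grow with~$q$. The
same authors~\cite{ku2} obtained a Gaussian limit for $X^d-1$ when
$d\to+\infty$ is prime and $d=o(\log q/\log\log q)$. Their argument
shows, by taking norms, that every short additive relation between the
roots modulo~$q$ comes from characteristic zero. Such an argument
requires~$\log q$ to be at least comparable to the degree of the
cyclotomic field. Our main result allows any power of~$\log q$, any
integer~$d$, and any initial polynomial.

\begin{theorem}[Uniform ultra-short equidistribution]\label{th-1}
  Fix $A\geq1$ and a non-constant monic polynomial $g\in\Zz[X]$ with
  $g(0)\neq0$. Put $g_d=g(X^d)$. Consider a sequence of pairs $(q,d)$,
  where $q\to+\infty$ is a prime totally split in $K_{g_d}$ and
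  $1\leq d\leq(\log q)^A$, and let
  $$
  S(a)=\frac{1}{\sqrt d}\sum_{x\in Z_{g_d}(\Ff_q)}e\Bigl(\frac{ax}{q}\Bigr).
  $$
  \par
  \emph{(1)} For any continuous function $\varphi\colon\Cc\to\Cc$ of
  polynomial growth, we have
  $$
  \frac1q\sum_{a\in\Ff_q}\varphi(S(a))-
  \int_{\Cc}\varphi\Bigl(\frac{z}{\sqrt d}\Bigr)d\mu_{g_d}(z)\longrightarrow0.
  $$
  \par
  \emph{(2)} If $d\to+\infty$ with fixed parity, then the sums $S(a)$
  converge in law, with all moments, to the centered Gaussian variable
  $\mathcal N$ in $\Cc=\Rr^2$ such that
  $$
  \expect(|\mathcal N|^2)=|Z_g|,\qquad
  \expect(\mathcal N^2)=\begin{cases}
    |Z_g|&\text{ if $d$ is even,}\\
    |Z_g\cap(-Z_g)|&\text{ if $d$ is odd.}
  \end{cases}
  $$
\end{theorem}

\begin{example}
  (1) The case $d=1$ is the theorem of~\cite{ku} recalled above. (A
  zero at the origin only translates the sums and the measure by the
  same constant, so the condition $g(0)\neq0$ is harmless.)
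  \par
  (2) Take $g=X-1$. If $d\to+\infty$ divides $q-1$ and
  $d\leq(\log q)^A$, the normalized Gaussian periods
  $d^{-1/2}\sum_{x^d=1}e(ax/q)$ converge to a standard complex Gaussian
  for odd~$d$, and to a standard real Gaussian for even~$d$.
\end{example}

Theorem~\ref{th-1} follows from a bound for the number of additive
relations. A vanishing sum is called \emph{non-degenerate} if none of
its non-empty proper subsums vanishes.

\begin{theorem}[Additive relations modulo~$q$]\label{th-2}
  Let $A\geq1$ and $k\geq3$. There exists $\theta>0$ such that, for any
  prime~$q$, any divisor $d\leq(\log q)^A$ of $q-1$ and any
  $c_1,\ldots,c_k\in\Ff_q^{\times}$, the equation
  $$
  c_1x_1+\cdots+c_kx_k=0,\qquad x_i\in\mmu_d(\Ff_q),
  $$
  has $O(d^{k/2-\theta})$ non-degenerate solutions. Both $\theta$ and
  the implied constant depend only on $A$ and~$k$.
\end{theorem}

The exponent $k/2$ is the threshold at which relations affect the
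moments, and the point is to go below it.
Sections~\ref{sec-height} to~\ref{sec-moments} give the preliminary
bound $d^{k/2+o(1)}$. In Sections~\ref{sec-shifts}
and~\ref{sec-critical}, we show that families of relations attaining
this bound obey exact combinatorial identities. In
Sections~\ref{sec-chains} and~\ref{sec-proofs}, these identities are
used to construct a measure of small support which has a large overlap
with one of its translates. This is ruled out by
Lemma~\ref{lm-overlap}.

\begin{remark}
  One may expect the central limit theorem for all $d\to+\infty$ with
  $d\leq q^{1-\eps}$. We do not prove this, even for $d=q^{o(1)}$,
  since we use in an essential way that $\log q$ exceeds a power
  of~$d$. The proof is by contradiction, and we give no value
  for~$\theta$. The sums of Kloosterman sums
  of~\cite[Th.\,1.1\,(2)]{ku} are not considered here.
\end{remark}

\subsection*{Notation}

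Until the proof of Theorem~\ref{th-2} is complete, we fix $A\geq 1$ and
work along a sequence of pairs $(q,d)$ with $q$ prime and
$$
d\to+\infty,\qquad d\text{ even},\qquad d\mid q-1,\qquad d\leq(\log q)^A.
$$
Asymptotic notation refers to this sequence, and we pass freely to
subsequences. We put $\Gamma=\mmu_d(\Ff_q)$, so that $-1\in\Gamma$, and
$L=\log d$. For $B\subset\Gamma$, the set of products of $j$ elements
of~$B$ is denoted~$B^j$. Shannon entropy is denoted~$\Hh$.

A subset of~$\Ff_q$ is \emph{dissociated} if it satisfies no
non-trivial linear relation with coefficients in $\{0,\pm1\}$. The
\emph{additive dimension} $\adim(Y)$ is the largest size of a
dissociated subset of~$Y$. Every element of~$Y$ is a combination, with
coefficients in $\{0,\pm1\}$, of the elements of any maximal
dissociated subset.

\section{Elements of small height}\label{sec-height}

The use of Dobrowolski's theorem to study small subgroups
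of~$\Ff_q^\times$ is due to Konyagin (see~\cite{ks}). We need the
following variant.

\begin{lemma}\label{lm-height}
  There exists $C=C(A)\geq1$ such that, for any integer $T\geq2$, at
  most $T^C$ elements of\/~$\Gamma$ are roots modulo~$q$ of some
  non-zero integral polynomial with degree at most~$T$ and coefficients
  bounded by~$e^T$.
\end{lemma}

\begin{proof}
  Let $r=\lceil2A\rceil$, so that $d^{1/r}\leq(\log q)^{1/2}$. We may
  assume that $T^C<d$. If $C$ is large enough, this implies
  \begin{equation}\label{eq-T}
    T^r(2rTd^{1/r}+1)<\log q.
  \end{equation}
  Fix a place of $\overline\Qq$ above~$q$. Since $e^T<q$, each
  element~$x$ to be counted is the reduction of an algebraic
  number~$\tilde x$ of degree at most~$T$ and logarithmic Weil height
  at most~$2T$.

  By the pigeonhole principle, any $r$ of these elements satisfy a
  non-trivial relation $\prod x_i^{e_i}=1$ with $|e_i|\leq d^{1/r}$.
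  The number $\prod\tilde x_i^{e_i}-1$ reduces to zero, and has degree
  at most $T^r$ and height at most $2rTd^{1/r}+1$. By~\eqref{eq-T} and
  the product formula, it is zero. So the $\tilde x$ generate a
  group~$G$ of rank less than~$r$.

  The height defines a seminorm on $G\otimes\Rr$. A quotient
  $\tilde x/\tilde y$ has degree at most~$T^2$. Hence it is either one
  of $O(T^6)$ roots of unity, or has height $\gg T^{-4}$ by~\cite{dob}.
  A packing argument shows that there are $O_r(T^{5r+6})$
  numbers~$\tilde x$.
\end{proof}

The next proof uses the classical Riesz product argument
(compare~\cite{sy}).

\begin{lemma}\label{lm-overlap}
  Let $\rho=1/(4C)$. For $d$ large, any $\Gamma$-invariant probability
  measure~$\mu$ on~$\Ff_q$ supported on at most $\exp(d^\rho)$ points
  satisfies
  $$
  \sum_{y\in\Ff_q}\sqrt{\mu(y)\mu(y+\delta)}\leq2d^{-\rho}
  \qquad\text{for all }\delta\in\Ff_q^\times.
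  $$
\end{lemma}

\begin{proof}
  Let $\beta$ be the sum and $T=\lceil d^{3\rho}\rceil$. Since $T^C<d$,
  Lemma~\ref{lm-height} provides $\gamma\in\Gamma$ such that
  $\delta\gamma,\ldots,\delta\gamma^T$ are distinct and dissociated.
  For $a$ uniform in~$\Ff_q$, let
  $$
  \nu(a)=\Bigl|\sum_y\sqrt{\mu(y)}\,e\Bigl(\frac{ay}{q}\Bigr)\Bigr|^2,
  \qquad
  f(a)=\sum_{j=1}^T\cos\Bigl(\frac{2\pi a\delta\gamma^j}{q}\Bigr).
  $$
  We have $\expect(\nu)=1$ and $\nu\leq\exp(d^\rho)$, and
  $\expect(\nu f)=T\beta$ by invariance. The inequality
  $e^{\beta u}\leq\cosh\beta+u\sinh\beta$ for $|u|\leq1$ and
  dissociativity give $\expect(e^{\beta f})\leq e^{T\beta^2/2}$. By
  Jensen's inequality,
  $e^{T\beta^2}\leq\expect(\nu e^{\beta f})\leq\exp(d^\rho+T\beta^2/2)$,
  and the result follows.
\end{proof}

\section{The additive dimension of large subsets}\label{sec-dim}

\begin{proposition}\label{pr-dim}
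  Let $0<\eps<1$. For $d$ large, any $Y\subset\Gamma$ with
  $|Y|\geq d^\eps$ satisfies $\adim(Y)>L^{2-\eps}$.
\end{proposition}

In this section, integers are called \emph{small} if they are bounded
by $\exp(d^{o(1)})$, uniformly over the objects considered. Non-zero
small integers are invertible modulo~$q$, and products of $d^{o(1)}$
small integers are small. For $v\in\Zz^Y$, we write
$\bar v=\sum_yv(y)y\in\Ff_q$.

\begin{lemma}\label{lm-small}
  Let $Y\subset\Gamma$.
  \par
  \emph{(1)} If the elements of~$Y$ are combinations with small
  coefficients of $d^{o(1)}$ fixed elements of\/~$\Ff_q$, then
  $\adim(Y)\leq d^{o(1)}$.
  \par
  \emph{(2)} Suppose that $\adim(Y)\leq d^{o(1)}$. If $v$ lies in the
  $\Qq$-span of vectors~$v_i$, all these vectors of\/~$\Zz^Y$ having
  small entries, then $n\bar v=\sum n_i\bar v_i$, with $d^{o(1)}$
  terms, for some small integers $n\neq0$ and~$n_i$.
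\end{lemma}

\begin{proof}
  In (1), the set $Y$ has at most $\exp(d^{o(1)})$ distinct subset
  sums. In (2), the map $v\mapsto\bar v$ factors through a map
  $\Zz^Y\to\Zz^{\adim(Y)}$ whose matrix has entries in $\{0,\pm1\}$,
  and we apply Cramer's rule to the images of the vectors.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-dim}]
  Suppose that $D=\adim(Y)\leq L^{2-\eps}$. For $a\in Y$, let
  $\ell_a\in\{0,\pm1\}^D$ express~$a$ in terms of a fixed dissociated
  subset of size~$D$. For $B\subset Y$, let $W_B\subset\Qq^D$ be the
  span of the $\ell_a$ with $a\in B$. Put $\nu=L^{1-\eps/2}$ and
  $M=\lceil L^{4/\eps}\rceil$. Choose a non-empty $B\subset Y$ and an
  integer $1\leq J\leq M^2$ which maximize
  \begin{equation}\label{eq-pot}
    \log|B|-\frac{\dim W_B}{\nu}
    -\frac{\eps}{2}\Bigl(\log|B^J|+M-\frac JM\Bigr).
  \end{equation}
  The value at $(Y,M^2)$ is at least $(\eps/2-o(1))L$. Hence
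  $|B|\geq d^{\eps/3}$, and $M-J/M\leq2L/\eps$, so that $J>M$. With
  $W=W_B$, maximality also gives
  \begin{equation}\label{eq-codim}
    \dim W-\dim W_F\leq\nu\log(|B|/|F|)
    \qquad(\emptyset\neq F\subset B).
  \end{equation}

  Let $R=\bigoplus R_j$ be the quotient of the symmetric algebra of~$W$
  by the \emph{binomials}
  $$
  \ell_{a_1}\cdots\ell_{a_j}-\ell_{a'_1}\cdots\ell_{a'_j},
  \qquad a_i,a'_i\in B,\quad a_1\cdots a_j=a'_1\cdots a'_j.
  $$
  Equivalently, $R_j$ is the quotient of the vector space with basis
  $([x])_{x\in B^j}$ by the vectors $\sum_an_a[ax]$, where
  $x\in B^{j-1}$ and $\sum_an_a\ell_a=0$. It suffices to take integers
  $|n_a|\leq D!$. These vectors have small entries and evaluate to zero
  in~$\Ff_q$. So, whenever $\adim(B^j)\leq d^{o(1)}$,
  Lemma~\ref{lm-small}\,(2) turns linear dependences in~$R_j$ into
  relations with small coefficients in~$\Ff_q$.

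  \smallskip
  \emph{Step 1.} Let $s=\lceil L^{1-\eps/4}\rceil$. We show that, for
  some $j\leq s$ and some $u_1,\ldots,u_c\in W$ with
  $c\ll L^{1-\eps/4}$, we have
  \begin{equation}\label{eq-noether}
    R_{j+1}=u_1R_j+\cdots+u_cR_j.
  \end{equation}
  Let $a_1,a_2,\ldots$ be independent and uniform in~$B$, and let
  $y_j=a_1\cdots a_j$. For some $1\leq j\leq s$, we have
  $\Hh(y_{j+1})-\Hh(y_j)\leq L/s$, which means that
  $\Hh(a_1\mid y_{j+1})\geq\log|B|-L/s$. By Jensen's inequality, the
  average number of $t\in B$ with $y_{j+1}\in tB^j$ is at least
  $e^{-L/s}|B|$. We can therefore fix $t\in B$ such that
  \begin{equation}\label{eq-div}
    \Pp(y_{j+1}\in tB^j)\geq e^{-L/s}.
  \end{equation}
  Let $\alpha=e^{-L/s}/(s+2)$. By~\eqref{eq-codim}, a generic subspace
  $U\subset W$ of dimension
  $\min(\dim W,\lfloor\nu\log(1/\alpha)\rfloor)\ll L^{1-\eps/4}$
  satisfies $U+W_F=W$ whenever $|F|\geq\alpha|B|$. Thus a proper
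  subspace of~$W$ containing~$U$ contains $\ell_a$ for fewer than
  $\alpha|B|$ values of~$a$.

  A non-zero linear form on $R_{j+1}/UR_j$ defines a non-zero
  multilinear form on $W/U$. Substituting one variable at a time, we
  see that it vanishes at $\ell_{a_1}\cdots\ell_{a_{j+1}}$ with
  probability at most $(j+1)\alpha<e^{-L/s}$. By~\eqref{eq-div}, it
  cannot vanish on $\ell_tR_j$. Hence $R_{j+1}=UR_j+\ell_tR_j$, which
  proves~\eqref{eq-noether}.

  \smallskip
  \emph{Step 2.} We show that $\adim(B^i)\leq d^{o(1)}$ if
  $j<i\leq L^{O(1)}$. For $i=j+1$, this follows from
  Lemma~\ref{lm-small}\,(1), because $D^{j+1}=d^{o(1)}$.

  Choose $b_1,\ldots,b_m\in B$ such that the $\ell_{b_l}$ form a basis
  of~$W$. Condition~\eqref{eq-noether} is ensured by the non-vanishing
  of a minor, which has degree at most $D^{j+1}$ in the coordinates of
  the~$u_l$ in this basis. So we may assume that these coordinates are
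  small integers. Let $\bar u_l\in\Ff_q$ be the corresponding
  combinations of $b_1,\ldots,b_m$. By Lemma~\ref{lm-small}\,(2), there
  is a small integer $n\neq0$ such that $n$ times any monomial of
  degree $j+1$ in $b_1,\ldots,b_m$ is a small combination of the
  elements $\bar u_l\mathfrak m$, where $\mathfrak m$ runs over the
  monomials of degree~$j$. Iterating, a fixed non-zero small multiple
  of any element of~$B^i$ is a small combination of the elements
  $\bar u_1^{e_1}\cdots\bar u_c^{e_c}\mathfrak m$ with $\sum e_l=i-j$.
  There are at most $(i+1)^cD^j=d^{o(1)}$ of these, and
  Lemma~\ref{lm-small}\,(1) applies.

  \smallskip
  \emph{Step 3.} We show that $\ell_t$ and the binomials of degree at
  most~$J$ have no common zero in complex projective space. Such a zero
  would be a non-zero linear map $z\colon W\to\Cc$. Let
  $F=\{a\in B\mid z(\ell_a)\neq0\}$. Applying~\eqref{eq-codim} to
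  $B\setminus F$ gives $|F|\geq(1-e^{-1/\nu})|B|\geq|B|/(2\nu)$.

  The sets $t^lF^{J-l}$, for $0\leq l\leq M$, are disjoint. Indeed,
  after cancelling a power of~$t$, a coincidence would give a binomial
  exactly one of whose terms vanishes at~$z$. Hence
  $|B^J|\geq M|F^{J-M}|$. Replacing $(B,J)$ by $(F,J-M)$ then
  increases~\eqref{eq-pot} by at least
  $\frac\eps2(\log M-1)-\log(2\nu)>0$, which is impossible.

  \smallskip
  \emph{Step 4.} By Macaulay's bound (see~\cite{laz}), forms of degree
  at most~$J$ in $m$ variables without a common projective zero
  generate all forms of degree greater than $m(J-1)$. Thus
  $R_{i+1}=\ell_tR_i$ for $i=DJ$. Let $\lambda_1,\ldots,\lambda_p$ be a
  maximal dissociated subset of~$B^i$. By Step~2 and
  Lemma~\ref{lm-small}\,(2), we have $p=d^{o(1)}$, and for each
  $a\in B$ there are small integers $n_l\neq0$ and $n_{ll'}$ with
  $$
  n_l\,a\lambda_l=\sum_{l'}n_{ll'}\,t\lambda_{l'}\qquad(1\leq l\leq p).
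  $$
  So $a/t$ is a root of $\det(X\operatorname{diag}(n_l)-(n_{ll'}))$, a
  polynomial of degree~$p$ with small coefficients.
  Lemma~\ref{lm-height} gives $|B|\leq d^{o(1)}$, a contradiction.
\end{proof}

\section{A first bound for the moments}\label{sec-moments}

\begin{proposition}\label{pr-mom}
  For fixed $n\geq2$ and any $c_i\in\Ff_q^\times$, the equation
  $x_1+\cdots+x_n=0$ has at most $d^{n/2+o(1)}$ solutions with
  $x_i\in c_i\Gamma$.
\end{proposition}

As in the work of Gowers, Green, Manners and Tao~\cite{ggmt}, we will
optimize an entropy functional and compare the optimizer with objects
derived from it.

A \emph{configuration} of length~$n$ is an exchangeable random vector
$(X_1,\ldots,X_n)$ with entries in~$\Gamma$ and constant sum. We attach
to it the quantities
$$
G(j)=\Hh(X_1,\ldots,X_j),\quad h=G(1),\quad \kappa=h-\frac{G(n)}{n},
\quad F(j)=jh-G(n)+G(n-j).
$$
Since $G$ is concave, $F$ is concave and non-decreasing, with $F(0)=0$
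and $F(n)=n\kappa$. We use two operations.

\emph{Conditioning} on the values of $n-j$ coordinates gives
configurations of length~$j$. The averages of their parameters $h$
and~$\kappa$ are
\begin{gather}
  h_j=h-(F(j)-F(j-1))\geq h-\frac{F(j)}{j},\label{eq-hj}\\
  \kappa_j=\frac{F(j)}{j}-(F(j)-F(j-1))
  =(j-1)\Bigl(\frac{F(j-1)}{j-1}-\frac{F(j)}{j}\Bigr).\label{eq-kj}
\end{gather}

\emph{Reflection} at $j<n$ consists in taking two copies $Y,Y'$ of
$(X_{j+1},\ldots,X_n)$ which are conditionally independent given
$(X_1,\ldots,X_j)$, and permuting at random the coordinates of
$(Y,-Y')$. The result has length $2(n-j)$ and sum zero. Its
parameter~$h$ lies in $[h,h+\log2]$, and its entropy is at least
\begin{equation}\label{eq-refl}
  G(n-j)+G(n)-G(j)=2(n-j)h-F(n)-F(n-j)+F(j).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr-mom}]
  For $n$ even, let $N_n$ be the number of solutions when all $c_i=1$.
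  Then $N_n^{1/n}$ is the $L^n$-norm of
  $a\mapsto\sum_{x\in\Gamma}e(ax/q)$. Along a subsequence, all the
  limits $\alpha_n=\lim(\log N_n)/(nL)$ exist, and they increase to
  some $\alpha\leq1$. By H\"older's inequality, it is enough to derive
  a contradiction from $\alpha>1/2$.

  \smallskip
  \emph{Step 1.} For any $\eta>0$, there is a configuration of bounded
  length $n_0\geq1/\eta$ with
  \begin{equation}\label{eq-start}
    h-\eta^{-1}(\kappa+1)\geq(\alpha-\tfrac12)L.
  \end{equation}
  To see this, take $\omega>0$ small, then $n$ even and large with
  $\alpha_n\geq\alpha-\omega^2$, and consider a uniformly random
  solution. The left-hand side of~\eqref{eq-refl} is at most
  $\log N_{2(n-j)}$. For $\omega n\leq j\leq n$, we deduce that
  $$
  jh-F(j)=G(n)-G(n-j)\geq2G(n)-jL-(2\alpha(n-j)+o(1))L
  \geq(2\alpha-1-3\omega)jL.
  $$
  So $h_j\geq(2\alpha-1-3\omega)L$. By~\eqref{eq-kj}, the sum of
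  $\kappa_j/(j-1)$ over these~$j$ is at most~$L$, so one of them has
  $\kappa_j\leq2L/\log(1/\omega)$. For $\omega$ small enough, one of
  the corresponding conditioned configurations
  satisfies~\eqref{eq-start}.

  \smallskip
  \emph{Step 2.} The function
  $$
  \chi(c)=1-c+2^c+\int_2^3t^{c-1}dt+3\Bigl(\frac43\Bigr)^{1-c}-6
  $$
  is convex on~$\Rr$, with $\chi(1)=0$ and
  $\chi(\frac12)=4\sqrt3-\sqrt2-\frac{11}{2}=0.0139\ldots>0$. Fix
  $c_0\in(\frac12,1)$ with $\chi(c_0)>0$. Then $\chi(c)\geq\chi(c_0)$
  for all $c\leq c_0$.

  Let $\eta>0$ be a small absolute constant, let $n_0$ be as in Step~1,
  and put
  $$
  P(n)=\cosh\bigl(\eta\log(n/n_0)\bigr)^{c_0/\eta}\geq1.
  $$
  Among configurations of all lengths, choose one which maximizes
  $h-\eta^{-1}(\kappa+1)P(n)$. It exists since $P(n)\gg n^{c_0}$.
  By~\eqref{eq-start}, it satisfies
  \begin{equation}\label{eq-hn}
    h\geq(\alpha-\tfrac12)L,\qquad n\ll L^{1/c_0}.
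  \end{equation}
  Comparing with two independent copies, permuted at random, gives
  $P(2n)\geq P(n)$, and hence $n\geq n_0/2\geq1/(2\eta)$.

  We claim that $\kappa\leq1/\eta$. Suppose not. In the rest of this
  step, implied constants are absolute. As a function of $\log n$, the
  function $\log P(n)$ has a derivative $c\in(-c_0,c_0)$ at the chosen
  point, and second derivative in $[0,\eta]$ everywhere. So
  $P(xn)=x^cP(n)(1+O(\eta))$ for $\frac14\leq x\leq2$. By maximality,
  if configurations of length~$xn$ have average parameters
  $h'\geq h-4\kappa$ and~$\kappa'$, then
  $$
  \kappa'\geq(x^{-c}-O(\eta))\kappa.
  $$
  By~\eqref{eq-hj}, this applies to conditioning when $j\geq n/4$. It
  also applies to reflection. Let $f$ be the concave piecewise linear
  function on $[0,1]$ with $f(j/n)=F(j)/F(n)$, and $f'$ its left
  derivative. From~\eqref{eq-kj} and~\eqref{eq-refl}, we obtain for
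  $\frac13\leq x\leq\frac12$ the inequalities
  \begin{gather}
    f(x)/x-f'(x)\geq x^{-c}-O(\eta),\label{eq-C}\\
    1+f(1-x)-f(x)\geq(2-2x)^{1-c}-O(\eta).\label{eq-G}
  \end{gather}
  At $x_0=\frac12-\sqrt\eta$, concavity and~\eqref{eq-G} give
  $f'(x_0)\geq1-c-O(\sqrt\eta)$. Then~\eqref{eq-C} gives
  $f(x_0)/x_0\geq1-c+2^c-O(\sqrt\eta)$. Inequality~\eqref{eq-C} also
  says that $-(f(x)/x)'\geq x^{-c-1}-O(\eta)$, and integrating from
  $\frac13$ to~$x_0$ yields
  $$
  3f(\tfrac13)\geq1-c+2^c+\int_2^3t^{c-1}dt-O(\sqrt\eta).
  $$
  But $f\leq1$, so~\eqref{eq-G} gives
  $f(\frac13)\leq2-(\frac43)^{1-c}+O(\eta)$. Hence
  $\chi(c_0)\leq\chi(c)\leq O(\sqrt\eta)$, which is false for small
  enough~$\eta$. This proves the claim.

  \smallskip
  \emph{Step 3.} We conclude with the standard decomposition into
  dissociated sets (see, e.g.,~\cite{sy}). Fix $\eps>0$ with
  $2\eps\leq\alpha-\frac12$ and $2-\eps>1/c_0$, and let
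  $D=\lfloor L^{2-\eps}\rfloor$. By~\eqref{eq-hn}, we have
  $D/n\to+\infty$.

  Divide the $x\in\Gamma$ with $\Pp(X_1=x)\geq d^{-2}$ into $O(L)$
  classes on which this probability varies by a factor at most~$2$. By
  Proposition~\ref{pr-dim}, we can remove from each class disjoint
  dissociated sets of size~$D$, which we call cells, until fewer than
  $d^\eps$ elements remain. Let $p$ be the probability that $X_1$ is in
  a cell. Then $h\leq(\eps+p+o(1))L$, so $p\geq\eps-o(1)$.

  Let $\xi_i$ be the cell containing~$X_i$ if there is one, and
  $\{X_i\}$ otherwise. Then $\Hh(X_i\mid\xi_i)\geq p\log(D/2)$. Rudin's
  inequality (see~\cite[\S\,4.5]{tv}) bounds the $L^m$-norm of the
  exponential sum over a cell by $(C_1mD)^{1/2}$, with $C_1$ absolute.
  By H\"older's inequality, a given element has at most $(C_1nD)^{m/2}$
  representations as a sum of $m\leq n$ elements in prescribed cells.
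  Thus $\Hh(X\mid\xi_1,\ldots,\xi_n)\leq\frac12np\log(C_1nD)$, and
  $$
  n\kappa\geq\sum_i\Hh(X_i\mid\xi_i)-\Hh(X\mid\xi_1,\ldots,\xi_n)
  \geq\frac{np}{2}\log\frac{D}{4C_1n}.
  $$
  So $\kappa\to+\infty$, contradicting Step~2.
\end{proof}

\section{Intersections of translates}\label{sec-shifts}

Shkredov and Vyugin~\cite{sv} proved, in a much larger range of~$d$,
that sufficiently many translates of~$\Gamma$ have at most
$d^{1/2+\eps}$ common elements. We need the exponent~$\eps$. We obtain
it by lifting to characteristic zero, a method used for related
questions by Kerr, Mello and Shparlinski~\cite{kms}, among others.

\begin{proposition}\label{pr-shifts}
  For any $\eps>0$, there exists~$m$ such that, for $d$ large and
  distinct $v_1,\ldots,v_m\in\Ff_q$, there are at most $d^\eps$
  elements~$u$ with $u+v_j\in\Gamma$ for all~$j$.
\end{proposition}

We use two known theorems.
\begin{itemize}
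\item (D'Andrea, Krick and Sombra~\cite[Th.\,2]{dks}.) Let
  $f_1,\ldots,f_s\in\Zz[X_1,\ldots,X_n]$ have degree and logarithmic
  height at most $\delta\geq1$. Let $f_0$ be an integral polynomial,
  with degree and logarithmic height at most $\delta_0\geq1$, which
  vanishes at their common zeros in~$\overline\Qq^n$. Then the ideal
  $(f_1,\ldots,f_s)$ contains $bf_0^l$ for some $l\geq0$ and some
  integer $b\neq0$ with
  $\log|b|\ll_n\delta_0\delta^{n+1}(\delta+\log s)$.
\item (R\'emond~\cite{rem}, in the case of plane curves.) There is an
  absolute constant~$C_2$ such that an irreducible curve of
  degree~$\delta$ in $\mathbf G_m^2$ over~$\overline\Qq$, which is not
  a translate of a subtorus, meets any subgroup of rank~$r$ in at most
  $(2\delta)^{C_2(r+1)}$ points.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{pr-shifts}]
  We may assume that $\eps\leq1/(4A)$. Let $m$ be large in terms of $A$
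  and~$\eps$, and suppose that the set~$\mathcal U$ of such~$u$ has
  more than $d^\eps$ elements. Put $N=\lceil d^{2/m^2}\rceil$, and
  $f_e(X)=\prod_j(X+v_j)^{e_j}$ for $e\in\Zz^m$.

  Given $u_1,\ldots,u_n\in\mathcal U$, let $P_n\subset\Gamma$ be the
  set of monomials in the $u_i+v_j$ with exponents in $[0,N]$. Suppose
  that, for some $u\in\mathcal U$, the vectors $e\in[-N,N]^m$ with
  $f_e(u)\in P_n/P_n$ lie on a line. Then the choice $u_{n+1}=u$ gives
  $|P_{n+1}|\geq(N+1)^{m-1}|P_n|$. Starting from $P_0=\{1\}$, this
  process stops with $n<m$, because $(N+1)^{m(m-1)}>d$. At this point,
  for every $u\in\mathcal U$, there are linearly independent
  $e,e'\in[-N,N]^m$ with $f_e(u),f_{e'}(u)\in P_n/P_n$.

  There are at most $(2N+1)^{2m}$ pairs $(e,e')$, and $f_e$ takes each
  value at most $mN$ times. Since $m$ is large, a single pair provides
  $R=\lceil d^{\eps/2}\rceil$ points $(x_l,y_l)$ in the image of
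  $(f_e,f_{e'})$, with the $x_l$ distinct, where $x_l$ and~$y_l$ are
  Laurent monomials in the $u_i+v_j$ with exponents in $[-N,N]$.

  Put $r=\lceil12Am\rceil$. We now view the $u_i$ and~$v_j$ as unknowns
  (there are fewer than~$2m$), subject to the following conditions,
  which hold at our point over~$\Ff_q$.
  \begin{itemize}
  \item[(a)] The $u_i+v_j$ are non-zero, the $v_j$ are distinct, and
    the $x_l$ are distinct.
  \item[(b)] Each $(x_l,y_l)$ lies in the image of the projective line
    under $(f_e,f_{e'})$.
  \item[(c)] Each family of $r$ of the $u_i+v_j$ satisfies a specified
    non-trivial multiplicative relation with exponents at most
    $d^{1/r}$ in absolute value, chosen by the pigeonhole principle
    in~$\Gamma$.
  \end{itemize}
  After clearing denominators, (a) is the non-vanishing of one
  polynomial with degree and logarithmic height $O_m(R^2N)$. Given (a),
  condition (b) is the vanishing of $R$ resultants of binary forms,
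  with degree and logarithmic height $O_m(N^2)$. For $m$ large, all the
  equations in (b) and (c) thus have degree and logarithmic height
  $O_m(d^{1/r})$. If there were no solution over~$\overline\Qq$, the
  first theorem above would give a non-zero multiple~$b$ of~$q$ with
  $$
  \log|b|\ll_m R^2Nd^{(2m+1)/r}\ll Nd^{1/(2A)}=o(\log q),
  $$
  which is absurd.

  Take a solution over~$\overline\Qq$. By (c), the $R$ distinct points
  $(x_l,y_l)$ lie in a group of rank less than~$2r$. By (b), they lie
  on an irreducible curve of degree $O_m(N)$. It is not a translate of
  a subtorus, since the divisors of $f_e$ and~$f_{e'}$ are linearly
  independent. R\'emond's theorem gives
  $R\leq d^{4C_2r/m^2+o(1)}$, which is false for large~$m$.
\end{proof}

\begin{corollary}\label{cor-sumset}
  Let $U,V\subset\Ff_q$ and $c\in\Ff_q^\times$. If $u+v\in c\Gamma$ for
  at least $d^{-o(1)}|U||V|$ pairs $(u,v)\in U\times V$, then
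  $\min(|U|,|V|)\leq d^{o(1)}$.
\end{corollary}

\begin{proof}
  We may assume that $c=1$. Suppose that $|U|,|V|\geq d^{2\eps}$. By
  convexity, for any fixed~$m$, some $m$ distinct elements $v_j\in V$
  satisfy $u+v_j\in\Gamma$ simultaneously for $d^{-o(1)}|U|$ values
  of~$u$. This contradicts Proposition~\ref{pr-shifts}.
\end{proof}

\section{Critical systems of relations}\label{sec-critical}

We now examine the case of equality in Proposition~\ref{pr-mom}. The
formalism is an elementary version of Hrushovski's coarse
dimension~\cite{hru}.

Let $K$ be a fixed finite set. A \emph{system} on~$K$ is a non-empty
set $\Omega\subset\prod_{i\in K}c_i\Gamma$ of vectors with sum zero,
which is stable under multiplication by~$\Gamma$. Here $\Omega$ and the
$c_i\in\Ff_q^\times$ depend on $(q,d)$. For $I\subset K$, let
$S_I(x)=\sum_{i\in I}x_i$. A \emph{projection} is one of the finitely
many maps $\pi=(S_I)_{I\in\mathcal I}$, where $\mathcal I$ is a set of
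subsets of~$K$. An example is $X_I=(x_i)_{i\in I}$. The system is
\emph{regular} if, for each projection~$\pi$, we have
$|\pi(\Omega)|=d^{h(\pi)+o(1)}$ for some real number~$h(\pi)$, and all
non-empty fibers have the same size up to a factor~$d^{o(1)}$.

Along a subsequence, any system contains a regular one of relative size
$d^{-o(1)}$. Indeed, sort its elements according to the dyadic sizes of
the fibers containing them, and keep the largest class~$\Omega_1$. The
fibers of~$\pi$ on~$\Omega_1$ have size at most
$L^{O(1)}|\Omega_1|/|\pi(\Omega_1)|$. Then delete repeatedly all fibers
of size less than $|\Omega_1|/(2p|\pi(\Omega_1)|)$, where $p$ is the
number of projections. This removes at most half of~$\Omega_1$, and
both steps preserve stability under~$\Gamma$.

In a regular system, $h(\pi)$ is the limit of $\Hh(\pi)/L$, for the
uniform measure on~$\Omega$ or for any probability measure of density
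at most $d^{o(1)}$ with respect to it. So $h$ satisfies the Shannon
inequalities, and we write $h(\pi\mid\pi')=h(\pi,\pi')-h(\pi')$. For
disjoint sets $I$ and~$J$, we put
$$
w(I)=h(S_I),\qquad \iota(I,J)=\tfrac12\bigl(w(I)+w(J)-w(I\cup J)\bigr).
$$
We identify an index~$y$ with the set~$\{y\}$. Clearly $w(y)=1$ and
$w(I)=w(K\setminus I)$. By stability under~$\Gamma$, we have
$w(I)\geq1$ unless $S_I$ vanishes identically.

A regular system is \emph{critical} if $h(X_K)=|K|/2$.

\begin{lemma}\label{lm-crit}
  Let $I$ and $J$ be disjoint sets of indices of a critical system.
  \par
  \emph{(1)} We have $h(X_I)=\frac12(|I|+w(I))$, and
  $h(X_K\mid S_I)=h(X_I\mid S_I)+h(X_{K\setminus I}\mid S_I)$.
  \par
  \emph{(2)} We have $\iota(I,J)=h(X_I)+h(X_J)-h(X_{I\cup J})$. In
  particular, $\iota(I,J)$ is non-negative, non-decreasing in $I$
  and~$J$, and at least $w(I)+w(J)-h(S_I,S_J)$.
  \par
  \emph{(3)} We have $h(S_I\mid S_{I\cup J})\geq\iota(I,J)$.
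\end{lemma}

\begin{proof}
  The vectors $(X_I(x),-X_I(x'))$, where $x,x'\in\Omega$ and
  $S_I(x)=S_I(x')$, have sum zero. Their number is
  $d^{2h(X_I)-w(I)+o(1)}$, so $2h(X_I)-w(I)\leq|I|$ by
  Proposition~\ref{pr-mom}. The same holds for $K\setminus I$, whereas
  $$
  \tfrac12|K|=h(X_K)\leq h(X_I)+h(X_{K\setminus I})-w(I).
  $$
  So all three inequalities are equalities, which gives (1) and
  then~(2). For (3), substitute $h(X_I\mid S_I)=\frac12(|I|-w(I))$, and
  the analogues for $J$ and $I\cup J$, in
  $$
  h(X_{I\cup J}\mid S_{I\cup J})\leq
  h(S_I\mid S_{I\cup J})+h(X_I\mid S_I)+h(X_J\mid S_J).\qedhere
  $$
\end{proof}

We construct new critical systems in two ways, passing each time to a
regular subsystem as above.

The \emph{double} of a non-empty set $I\subset K$ is the set of vectors
$(X_I(x),-X_I(x'))$ just considered. It is a critical system on
$I\cup\tilde I$, where $\tilde I$ is a copy of~$I$.

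To \emph{glue} two critical systems $\Omega_1$ and~$\Omega_2$, on
$K_1\cup y$ and $K_2\cup y$, we rescale~$\Omega_2$ so that the
coordinates of index~$y$ lie in the same coset. We then take the
vectors $(X_{K_1}(x),X_{K_2}(x'))$ with $x_y=-x'_y$. There are
$|\Omega_1||\Omega_2|/d$ of them, so we obtain a critical system on the
disjoint union $K_1\cup K_2$.

In both constructions, the new law of either half has density at most
$d^{o(1)}$ with respect to the old one. So $w$ is unchanged on subsets
of either half. After gluing, it is in fact determined on all subsets.

\begin{lemma}\label{lm-glue}
  Let $K_1=I\cup I'$ and $K_2=J\cup J'$ be partitions. In the glued
  system,
  $$
  w(I\cup J)=\min\bigl(w(I)+w(J),\ w(I')+w(J')\bigr).
  $$
\end{lemma}

\begin{proof}
  Since $w(I\cup J)=w(I'\cup J')$, we must show that $\iota(I,J)$ and
  $\iota(I',J')$ are not both positive. Fix a value of
  $S_{I\cup J}=-S_{I'\cup J'}$, and let $U$ and~$V$ be the sets of
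  values of $S_I$ and~$S_{I'}$ on the corresponding fiber. By
  regularity and Lemma~\ref{lm-crit}\,(3), we have
  $|U|\geq d^{\iota(I,J)-o(1)}$ and $|V|\geq d^{\iota(I',J')-o(1)}$. By
  the conditional independence in Lemma~\ref{lm-crit}\,(1), the pair
  $(S_I,S_{I'})$ takes $d^{-o(1)}|U||V|$ values on this fiber. But
  $S_I+S_{I'}=-x_y$ lies in a fixed coset of~$\Gamma$, and we conclude
  by Corollary~\ref{cor-sumset}.
\end{proof}

\section{Chains of relations}\label{sec-chains}

The idea of the next proof, namely to concatenate many relations, comes
from the work of Kothari and Manohar~\cite{km} on locally correctable
codes. From now on, we put $\eta=\rho/20$, with $\rho$ as in
Lemma~\ref{lm-overlap}.

\begin{proposition}\label{pr-chain}
  There is no critical system with a partition
  $K=I\cup I'\cup J\cup J'$ such that $w(I\cup I')>0$ and
  $$
  \iota(I,J),\ \iota(I,J'),\ \iota(I',J),\ \iota(I',J')\leq\eta.
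  $$
\end{proposition}

\begin{proof}
  Suppose that $\Omega$ is such a system, with its uniform measure, and
  let $k=|K|$. The random variables $z=S_I$, $z'=-S_{I'}$, $s=S_J$ and
  $s'=-S_{J'}$ satisfy $z+s=z'+s'$. Let $Z,Z',\Sigma,\Sigma'$ be their
  sets of values, which are stable under~$\Gamma$. By symmetry, we may
  assume that $|Z'|\leq|Z|$. Define $Z\times Z'$ matrices by
  $$
  M_s(z,z')=\sqrt{|Z||Z'|}\,|\Sigma|\,\Pp(z,z',s),\qquad
  M'_{s'}(z,z')=\sqrt{|Z||Z'|}\,|\Sigma'|\,\Pp(z,z',s').
  $$
  The two families have the same average~$M$.

  Let $B=d^{2\eta}$. By Lemma~\ref{lm-crit}\,(2) and regularity, the
  row sums of all these matrices are at most $B\sqrt{|Z'|/|Z|}$, and
  the column sums are at most $B\sqrt{|Z|/|Z'|}$. So their operator
  norms are at most~$B$. Since $w(I\cup I')\geq1$, the same lemma gives
  $h(z,z')\geq\frac12(w(I)+w(I')+1)$, so the entries of~$M$ are at most
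  $d^{-1/3}$. Testing on constant vectors gives $\|M\|\geq1$. Dividing
  all the matrices by~$\|M\|$ preserves these upper bounds, so we may
  assume that $\|M\|=1$.

  Let $\tau(j)=\operatorname{tr}((MM^t)^j)$. This is the squared
  Hilbert--Schmidt norm of an alternating product of $j$ factors $M$
  and~$M^t$. It is non-increasing in~$j$ and lies in $[1,d^k]$. Let
  $b=\lceil4k/\rho\rceil$. There is thus a bounded integer $r=(2b)^i$,
  with $i\geq1$, such that
  $$
  \tau(r/2b)\leq d^\eta\tau(r).
  $$
  Let $Q=(MM^t)^{r/2}$, so that $\|Q\|_{HS}^2=\tau(r)$. We have
  $Q(z,z)\leq(MM^t)(z,z)\leq Bd^{-1/3}$, hence
  \begin{equation}\label{eq-diag}
    \sum_zQ(z,z)^2\leq Bd^{-1/3}\tau(r/2)\leq\tfrac12\tau(r).
  \end{equation}

  Let $N=\lfloor d^{\rho/2}\rfloor$, so that $B^2/N\leq d^{-\rho/4}$.
  Take $r$ lists of $N$ elements, all independent and uniform,
  in~$\Sigma$ for the lists of odd index and in~$\Sigma'$ for the
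  others. Let $\widehat M_i$ be the average of $M_s$ (for $i$ odd) or
  of $(M'_{s'})^t$ (for $i$ even) over the $i$-th list, and let
  $\widehat Q=\widehat M_1\cdots\widehat M_r$. Expanding the square and
  using the non-negativity of the entries, we get
  $$
  \expect\|\widehat Q\|_{HS}^2\leq
  \sum_{T\subset\{1,\ldots,r\}}N^{-|T|}\,\expect\|Q_T\|_{HS}^2,
  $$
  where $Q_T$ is obtained from the product defining~$Q$ by replacing
  the factors with index in~$T$ by single random matrices $M_s$ or
  $(M'_{s'})^t$. If $|T|\geq b$, the term of index~$T$ is at most
  $(B^2/N)^bd^k\leq1$. If $|T|<b$, then $Q_T$ contains $r/2b$
  consecutive unchanged factors, and the term is at most $\tau(r/2b)$.
  Hence $\expect\|\widehat Q\|^2_{HS}\leq2^rd^\eta\tau(r)$. The same
  bound holds for the matrix~$\widehat Q'$ obtained by exchanging the
  roles of the families $(M_s)$ and $(M'_{s'})$. By~\eqref{eq-diag},
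  there exist $z_0\neq z_1$ with $Q(z_0,z_1)>0$ and
  \begin{equation}\label{eq-second}
    \expect\,\widehat Q(z_0,z_1)^2+\expect\,\widehat Q'(z_0,z_1)^2
    \leq\Lambda\,Q(z_0,z_1)^2,\qquad\Lambda=2^{r+2}d^\eta.
  \end{equation}

  Choose $(\omega_1,\ldots,\omega_r)\in\Omega^r$ uniformly subject to
  the conditions
  $$
  z(\omega_1)=z_0,\quad z'(\omega_1)=z'(\omega_2),\quad
  z(\omega_2)=z(\omega_3),\quad\ldots,\quad z(\omega_r)=z_1.
  $$
  Consider the sequences of labels
  $$
  (t_i)=(s(\omega_1),s'(\omega_2),s(\omega_3),\ldots),\qquad
  (t'_i)=(s'(\omega_1),s(\omega_2),s'(\omega_3),\ldots).
  $$
  The relation $z+s=z'+s'$ gives $\sum t'_i=\sum t_i+\delta$, where
  $\delta=z_0-z_1\neq0$.

  Let $\mu$ be the law of the sum of all entries of the lists. It is
  $\Gamma$-invariant and supported on at most
  $d^{krN}\leq\exp(d^\rho)$ points. Now replace a randomly chosen entry
  of the $i$-th list by~$t_i$, for each~$i$, and let $\nu$ be the new
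  law of the sum. The new law of the lists has density
  $\widehat Q(z_0,z_1)/Q(z_0,z_1)$ with respect to the old one.
  By~\eqref{eq-second} and the Cauchy--Schwarz inequality, we get
  $\sum_y\nu(y)^2/\mu(y)\leq\Lambda$.

  Do the same with the~$t'_i$, exchanging $\Sigma$ and~$\Sigma'$. Since
  $r$ is even, this changes neither~$\mu$ nor the law of the sum of the
  entries which are not replaced. So $\nu$ is translated by~$\delta$,
  and $\sum_y\nu(y)^2/\mu(y+\delta)\leq\Lambda$. H\"older's inequality
  gives
  $$
  1=\sum_y\nu(y)\leq\Lambda^{1/2}
  \Bigl(\sum_y\sqrt{\mu(y)\mu(y+\delta)}\Bigr)^{1/2},
  $$
  which contradicts Lemma~\ref{lm-overlap}.
\end{proof}

\section{Proofs of the theorems}\label{sec-proofs}

\begin{lemma}\label{lm-01}
  In a critical system, we have $\iota(y,I)\in\{0,1\}$ for every
  index~$y$ and every set~$I$ not containing~$y$.
\end{lemma}

\begin{proof}
  If $K=y\cup I\cup I'$ is a partition, then
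  $\iota(y,I)+\iota(y,I')=1$ by the definition of~$\iota$. So, if the
  lemma fails, there is a critical system and a partition with
  $\lambda=\iota(y,I)\in(0,\frac12]$. We call this a \emph{splitting},
  and put
  $$
  a=w(I),\qquad b=w(I')=w(y\cup I)=a+1-2\lambda\geq a.
  $$
  Form the double of $y\cup I$, a system on
  $y\cup I\cup\tilde y\cup\tilde I$. In it, let
  $\lambda'=\iota(y,\tilde I)$. We have
  $$
  \lambda'\leq\iota(y,\tilde y\cup\tilde I)=1-\lambda,\qquad
  b':=w(\tilde y\cup I)=w(y\cup\tilde I)=a+1-2\lambda'.
  $$

  We first arrange that $\lambda'\leq\lambda+\eta$. Suppose that
  $\lambda'>\lambda+\eta$. If $\lambda'\leq\frac12$, then
  $(y,\tilde I)$ defines a splitting for which the quantity
  $a-2\lambda$ becomes $a-2\lambda'$. If $\lambda'>\frac12$, then
  $(y,\tilde y\cup I)$ defines a splitting with parameter
  $1-\lambda'\geq\lambda$, for which it becomes
  $b'-2(1-\lambda')=a-1$. In both cases, it decreases by at least
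  $\lambda'-\lambda>\eta$. Since $a-2\lambda\geq-1$, finitely many
  steps lead to a splitting with $\lambda'\leq\lambda+\eta$, that is,
  with $b'\geq b-2\eta$.

  Glue to its double one copy of this splitting at~$y$, and another
  at~$\tilde y$. Denote the copies of $(I,I')$ by $(P,P')$ and
  $(\tilde P,\tilde P')$. The resulting index set is partitioned into
  $$
  I,\qquad\tilde I,\qquad J=P\cup\tilde P',\qquad J'=P'\cup\tilde P.
  $$
  In the double, the values of~$w$ on $I$, $I\cup y$, $I\cup\tilde y$
  and $I\cup y\cup\tilde y$ are $a$, $b$, $b'$ and~$a$. Two
  applications of Lemma~\ref{lm-glue} therefore give
  \begin{align*}
    w(\tilde I\cup J')=w(I\cup J)&=\min(2a+b,\ 3b,\ b'+2a),\\
    w(\tilde I\cup J)=w(I\cup J')&=\min(2a+b,\ b'+2b).
  \end{align*}
  Both values are at least $2a+b-2\eta$. Since $w(J),w(J')\leq a+b$,
  the four numbers $\iota(I,J)$, $\iota(I,J')$, $\iota(\tilde I,J)$ and
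  $\iota(\tilde I,J')$ are at most~$\eta$. Finally, in the double, we
  have $\iota(I,\tilde I)\leq\iota(I,\tilde y\cup\tilde I)=a-\lambda$,
  so that $w(I\cup\tilde I)\geq2\lambda>0$. This value is unchanged by
  gluing, and we contradict Proposition~\ref{pr-chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-2}]
  If the theorem fails, there is a sequence of equations with
  $d\to+\infty$ and at least $d^{k/2-o(1)}$ non-degenerate solutions.
  Replacing $d$ by~$2d$ when it is odd, and increasing~$A$, we are in
  the setting of the previous sections. By Proposition~\ref{pr-mom},
  the vectors $(c_ix_i)$ contain a critical system. In it,
  $w(I)\geq1$ for every non-empty proper subset~$I$, by non-degeneracy.

  By Lemma~\ref{lm-01}, adding one index to a set changes~$w$
  by~$\pm1$. Let $T$ be a minimal set with $w(T)<|T|$; it exists since
  $w(K)=0$. Write $T=\{1,\ldots,m\}$. Then $w(I)=|I|$ for
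  $I\subsetneq T$, and $w(T)=m-2$. Since $k\geq3$, no pair has $w=0$,
  so $m\geq3$.

  In the double of~$T$, consider the partition
  $$
  I=\{1\},\qquad I'=\{2\},\qquad J=\{3,\ldots,m,\tilde1\},\qquad
  J'=\{\tilde2,\ldots,\tilde m\}.
  $$
  We have $w(I\cup I')=2$. For $y\in\{1,2\}$, we have
  $w(y\cup\tilde T)=w(T\setminus y)=m-1$, hence
  $\iota(y,J')\leq\iota(y,\tilde T)=0$. So $w(y\cup J')=m$ for both
  values of~$y$, and taking complements, $w(y\cup J)=m$ for both. As
  $w(J)\leq m-1$, it follows that $\iota(y,J)=0$. This contradicts
  Proposition~\ref{pr-chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1}]
  For $q$ large in terms of $g$ and~$A$, we have $d\mid q-1$, and the
  set $Z=Z_{g_d}(\Ff_q)$ is a union of $|Z_g|$ cosets of
  $\mmu_d(\Ff_q)$. Moreover,
  $$
  |Z|=d\,\expect(|\mathcal N|^2),\qquad
  |Z\cap(-Z)|=d\,\expect(\mathcal N^2),
  $$
  where $\mathcal N$ is the Gaussian variable attached to the parity
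  of~$d$.

  Let $k=u+v$. By orthogonality, the average of
  $S(a)^u\overline{S(a)}^v$ is $d^{-k/2}$ times the number of solutions
  in~$Z$ of
  $$
  x_1+\cdots+x_u-x_{u+1}-\cdots-x_k=0.
  $$
  Each solution splits into non-degenerate vanishing sums of length at
  least~$2$. By Theorem~\ref{th-2}, the solutions in which one of these
  has length at least~$3$ number $O(d^{k/2-\theta})$, for some
  $0<\theta\leq1$. In the others, the terms cancel according to a
  pairing of the indices, and only $O(d^{k/2-1})$ solutions are
  compatible with two distinct pairings. A pair has $|Z|$ solutions if
  its signs are opposite, and $|Z\cap(-Z)|$ otherwise. By Wick's
  formula, we obtain
  \begin{equation}\label{eq-wick}
    \frac1q\sum_{a\in\Ff_q}S(a)^u\overline{S(a)}^v
    =\expect(\mathcal N^u\overline{\mathcal N}^v)+O(d^{-\theta}),
  \end{equation}
  where $\theta$ and the implied constant depend only on $g$, $A$
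  and~$k$. This proves~(2), by the method of moments.

  Letting $q\to+\infty$ in~\eqref{eq-wick} with $d$ fixed, and
  using~\cite[Th.\,1.1\,(1)]{ku}, we see that the same formula holds
  for the moments of $z/\sqrt d$ under~$\mu_{g_d}$. To prove~(1), it is
  enough to consider subsequences on which $d$ is either constant, or
  tends to infinity with fixed parity. The first case
  is~\cite[Th.\,1.1\,(1)]{ku}. In the second, both measures converge to
  the law of~$\mathcal N$ with all their moments, so both terms in~(1)
  tend to $\expect(\varphi(\mathcal N))$.
\end{proof}

\end{document}
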